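\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize]{cleveref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}

\title{Independent Arborescences in Robust Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frank conjectured a vertex version of Edmonds' branching theorem: if every vertex of a digraph has $k$ internally disjoint paths to a root, then such paths can be supplied for all vertices at once by $k$ spanning arborescences. Huck showed that this fails for every $k\ge3$, but holds in acyclic digraphs. We prove it for all $k$ at the opposite extreme, in digraphs that expand. It suffices that the digraph without its root is $10k^42^k$-robust, or $O(k^4(k+\log^2n))$-robust. Here $r$-robust means that, of any two disjoint nonempty vertex sets, one contains a vertex with $r$ out-neighbours outside that set. We assume nothing about in-degrees, maximum degree or strong connectivity, and we lose nothing in the number of arborescences.
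\end{abstract}

\section{Introduction}

Menger's theorem gives a vertex many disjoint routes to a destination, but the routes of different vertices need not fit together. For routing and broadcasting under failures, one wants a few trees that contain all the routes \cite{IR88}. For arc-disjoint routes, Edmonds' branching theorem \cite{Edm73} provides such trees. This paper concerns vertex-disjoint routes.

Let $D$ be a digraph with a root $\rho$. We call $D$ \emph{rooted $k$-connected} if every vertex $v\ne\rho$ has $k$ distinct, internally disjoint paths to $\rho$. An \emph{arborescence} is a spanning tree directed towards $\rho$. Arborescences $T_1,\dots,T_k$ are \emph{independent} if, for every $v\ne\rho$, their $k$ paths from $v$ to $\rho$ are distinct and internally disjoint. Frank conjectured that every rooted $k$-connected digraph has $k$ independent arborescences (see \cite{Huck95}).

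Whitty \cite{Whi87} proved the case $k=2$, and Huck \cite{Huck95} gave counterexamples for every $k\ge3$. This leaves the problem of finding the digraphs for which the statement is true. The known classes have a restrictive global shape: acyclic digraphs \cite{Huck99a}, and several planar cases \cite{Huck99b}. For undirected graphs, expansion has been used to find many independent trees \cite{DK25,HLMPW25}. We know of no comparable theorem for digraphs, even for $k=3$.

We prove Frank's statement, for every $k$, under a weak expansion condition called \emph{robustness}. The robustness required depends on $k$ only.

The usual way to obtain independent trees from expansion is to find disjoint connected dominating sets. This meets two obstacles here. Robust digraphs need not contain even two such sets. Moreover, the root may be reachable only along long paths of vertices of in-degree one, and these vertices also need $k$ routes each. We instead place the vertices in $\R^k$ so that each has an out-neighbour in each of $k$ disjoint cones. Domination is then replaced by a much weaker property, namely that a set spreads to the whole digraph under a threshold rule.

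\subsection{Our Results}

Throughout, $V$ is the set of vertices other than $\rho$, and $n=|V|$. The set $V$ is \emph{$r$-robust} \cite{LZKS13} if $n\ge2$ and, of any two disjoint nonempty subsets of $V$, at least one, say $X$, contains a vertex with at least $r$ out-neighbours in $V\setminus X$.

\begin{theorem}\label{thm:main}
If $D$ is rooted $k$-connected and $V$ is $10k^42^k$-robust, then $D$ has $k$ independent arborescences.
\end{theorem}

The dependence on $k$ becomes polynomial if we allow logarithms of $n$.

\begin{theorem}\label{thm:poly}
If $D$ is rooted $k$-connected and $V$ is $1000k^4(k+\ln^2n)$-robust, then $D$ has $k$ independent arborescences.
\end{theorem}

Rooted $k$-connectivity is necessary for the conclusion, so both theorems are exact characterizations. The root may have just $k$ in-neighbours. Applying the definition of robustness to the smaller of the two sets gives the following.

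\begin{corollary}
Let $r$ be the smaller of the two bounds above, and let $n\ge2$. Suppose that every $X\subseteq V$ with $|X|\le n/2$ sends at least $r|X|$ arcs to $V\setminus X$. Then $D$ has $k$ independent arborescences if and only if it is rooted $k$-connected.
\end{corollary}

Large minimum out-degree cannot replace robustness. In a counterexample of Huck, replace every non-root vertex by a large complete digraph. Let all arcs entering it end at one vertex, and let all arcs leaving it start at distinct other vertices. The result is rooted $k$-connected, and independent arborescences in it would give independent arborescences in the original digraph.

\subsection{Related work}

\paragraph{Independent trees.} Zehavi and Itai \cite{ZI89} conjectured that every $k$-connected undirected graph has $k$ independent spanning trees at every root. This is known for $k\le4$ \cite{IR88,CM88,ZI89,CLY06}, and it has consequences for local certification \cite{CLT26}. Packing connected dominating sets gives $\Omega(k/\log^2n)$ trees \cite{CGGHK17}, and stronger bounds hold in random and pseudorandom graphs \cite{DK25,HLMPW25}. For digraphs, Georgiadis and Tarjan \cite{GT15} gave linear-time algorithms for $k=2$, and Frank, Fujishige, Kamiyama and Katoh \cite{FFKK13} extended Huck's acyclic theorem to several roots.

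\paragraph{Robustness.} LeBlanc, Zhang, Koutsoukos and Sundaram \cite{LZKS13} introduced robustness, with arcs reversed, to study consensus in the presence of faulty nodes. It allows very irregular graphs. For example, take a clique on $2r-1$ vertices, and for each $r$-subset add a vertex adjacent to exactly that subset. For $r\ge2$ this graph is $r$-robust and has no two disjoint connected dominating sets.

\paragraph{Geometric certificates of connectivity.} Our drawings generalize the $st$-numberings used for two trees \cite{IR88} and the three cones of Schnyder's planar drawings \cite{Sch90}. The cones are the sectors of a tropical hyperplane \cite{DS04}, so a drawing is a tropical analogue of the convex embeddings of Linial, Lov\'asz and Wigderson \cite{LLW88}. The proof of \cref{thm:poly} adapts the layer-by-layer vertex sampling of \cite{CGGHK17}.

\subsection{Future directions}

\paragraph{General digraphs.} We do not settle whether some rooted connectivity $f(k)$ forces $k$ independent arborescences in every digraph. High connectivity does not imply robustness, as two large cliques joined by a matching show.

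\paragraph{The dependence on $k$.} The factor $2^k$ in \cref{thm:main} comes only from Lemma~\ref{lem:core}. A polynomial bound there would make the theorem polynomial.

\section{Preliminaries}

Digraphs are finite, with no loops or parallel arcs. Opposite arcs are allowed. The case $k=1$ is trivial, so we assume $k\ge2$.

Let $D'$ be obtained from $D$ by subdividing every arc into $\rho$ and then deleting $\rho$. The subdividing vertices are called \emph{terminals}, and $R$ is the set of terminals. If $D$ is rooted $k$-connected and $|S|<k$, then every vertex of $V\setminus S$ reaches $R$ in $D'-S$.

\subsection{Closed sets and robustness}

\begin{definition}
Let $Y\subseteq V$. A nonempty set $U\subseteq Y$ is \emph{$r$-closed in $Y$} if each vertex of $U$ has fewer than $r$ out-neighbours in $Y\setminus U$. The set $Y$ is \emph{$r$-robust} if $|Y|\ge2$ and no two $r$-closed sets in $Y$ are disjoint.
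\end{definition}

\begin{definition}
A set $A\subseteq Y$ \emph{$r$-supports} $Y$ if $Y\setminus A$ has a linear order in which each vertex has at least $r$ out-neighbours that lie in $A$ or come earlier. We call this a \emph{support order}.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $r\ge2$ be an integer. A set $A\subseteq Y$ $r$-supports $Y$ if and only if it meets every $r$-closed set in $Y$. Moreover, if $Y$ is $r$-robust, then:
\begin{enumerate}
\item[(a)] every vertex of $Y$ has at least $r$ out-neighbours in $Y$;
\item[(b)] every $r$-closed set in $Y$ $r$-supports $Y$;
\item[(c)] every $q$-closed set in $Y$ with $q<r$ is $(r-q)$-robust.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a support order, the first vertex of a set disjoint from $A$ shows that this set is not $r$-closed. Conversely, if $A$ meets every $r$-closed set, we can build the order greedily, because the set of remaining vertices is never $r$-closed. This proves the equivalence, and (b) follows.

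For (a), the set $Y\setminus\{v\}$ is $r$-closed, so $\{v\}$ is not. For (c), let $U$ be $q$-closed. Then $|U|\ge2$ by (a), and every $(r-q)$-closed set in $U$ is $r$-closed in $Y$.
\end{proof}

Let $Q,U$ be disjoint sets and $z\in U$. The \emph{$a$-cascade of $z$ in $U$ relative to $Q$} is the set $A$ built as follows. Start with $A=\{z\}$. While some vertex of $U\setminus A$ has at least $a$ out-neighbours in $Q\cup A$, add it to $A$.

\subsection{Drawings}

For $i\in[k]$ let
\[ \Gamma_i=\{x\in\R^k: x_i>x_j\text{ for all }j\ne i\}. \]
These cones are open, pairwise disjoint and closed under addition, and none contains $0$. Given $p\colon C\to\R^k$ and an arc $vu$ inside $C$, we call $u$ an \emph{$i$-neighbour} of $v$ if $p(u)-p(v)\in\Gamma_i$.

\begin{definition}
Let $x_1,\dots,x_k$ be distinct vertices of $C\subseteq V$. A map $p\colon C\to\R^k$ is a \emph{drawing of $C$ with sinks $x_1,\dots,x_k$} if, for each $i$, every vertex of $C\setminus\{x_i\}$ has an $i$-neighbour.
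\end{definition}

\begin{lemma}\label{lem:trees}
If $V$ has a drawing whose sinks all have arcs to $\rho$, then $D$ has $k$ independent arborescences.
\end{lemma}
\begin{proof}
Let $T_i$ consist of the arc $x_i\rho$ and one arc from every other vertex of $V$ to an $i$-neighbour. Every vertex of $V$ reached from $v$ by a nontrivial walk in $T_i$ is placed in $p(v)+\Gamma_i$. So $T_i$ has no cycle, and the $k$ paths from $v$ are internally disjoint. At most one of them is a single arc, since the sinks are distinct.
\end{proof}

The next lemma follows from duality for the assignment problem and is proved in Appendix~\ref{app}. Its first part is a geometric form of Huck's acyclic theorem \cite{Huck99a}.

\begin{lemma}[Insertion]\label{lem:insert}
Let $p\colon C\to\R^k$, and let $v\notin C$ have at least $k$ out-neighbours in $C$. After a perturbation of $p$ that preserves all $j$-neighbours for all $j$, we can define $p(v)$ in either of the following ways.
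\begin{itemize}
\item \emph{Plain insertion:} $v$ has a $j$-neighbour for every $j$.
\item \emph{Insertion in direction $i$,} for any chosen $i$: $v$ has a $j$-neighbour for every $j\ne i$, and $v$ is an $i$-neighbour of each of its in-neighbours in $C$.
\end{itemize}
\end{lemma}

\section{Constructing Independent Arborescences}

\subsection{Overview of proof}

Insertion in direction $i$ moves the $i$-th sink along an arc. Lemma~\ref{lem:extend} shows that, if a drawn set $Y$ supports $V$, then its sinks can be moved all the way to the root, provided that they are linked to it outside $Y$. In a robust digraph every closed set supports $V$. So our task is to draw a closed set whose sinks are linked to the root.

A drawing cannot be started by insertions, since the first vertices must rely on each other. Lemma~\ref{lem:core} draws a set all at once, given a separate support order for each direction. To find these orders, Lemma~\ref{lem:seed} grows disjoint trees until each is one step from spreading to all remaining vertices.

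Finally, we must make the sinks face the root. We construct $2k^2$ orders of the vertices such that, whichever $k-1$ vertices are deleted, one of the orders still leads to the root. We shrink $V$ to a closed set $Y$ along all these orders, and place one sink at the boundary created by each order. Menger's theorem then selects $k$ of the sinks.

\subsection{Moving the sinks}

\begin{lemma}\label{lem:extend}
Let $C\subseteq V$ have a drawing with sinks $x_1,\dots,x_k$, and suppose that $C$ $2k$-supports $V$. Suppose that $D'$ has $k$ disjoint paths from the sinks to $R$ that meet $C$ only in their first vertices. Then $D$ has $k$ independent arborescences.
\end{lemma}
\begin{proof}
We use induction on $|V\setminus C|$. If $C=V$, the paths are single arcs and Lemma~\ref{lem:trees} applies. Otherwise fix a support order. Call a vertex of $V\setminus C$ \emph{ready} if it has at least $k$ out-neighbours in $C$. The first vertex in the order is ready.

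Let $y_i$ follow $x_i$ on its path, let $P_i$ be the part of the path from $y_i$ onwards, and put $Z=\{y_1,\dots,y_k\}$ and $H=D'-C$. If some $y_i$ is ready, insert it in direction $i$. It replaces $x_i$ as a sink, and induction applies. If $v$ is ready and $H-v$ has $k$ disjoint $Z$--$R$ paths, insert $v$ plainly, and again induction applies.

Suppose that neither case occurs. By Menger's theorem, every ready vertex lies in a $Z$--$R$ separator of $H$ of size $k$. Such a separator has exactly one vertex on each $P_i$. Among those containing a ready vertex, choose $S$ to minimize the sum of the positions of its vertices on the paths.

Since $Z$ has no ready vertex, $S\ne Z$. So the set $A$ of vertices reachable from $Z\setminus S$ in $H-S$ is nonempty, and it contains no terminal. Let $w$ be its first vertex in the support order. All out-neighbours of $w$ lie in $A\cup S\cup C$, so at least $2k$ of them lie in $S\cup C$. Hence $w$ is ready and lies in a separator $S'$ of size $k$. Thus $w$ is on some $P_i$. It comes strictly before the vertex of $S$ there, as otherwise $A$ would contain a terminal.

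Form $S''$ by taking on each $P_j$ the earlier of the vertices of $S$ and $S'$. We claim that $S''$ is a separator. Take any $Z$--$R$ path, and let $u$ be its first vertex in $S\cup S'$, say $u\in P_j$. If $u\notin S''$, then following the path to $u$ and continuing along $P_j$ avoids one of $S,S'$, which is impossible. So $S''$ is a separator containing $w$, with a smaller sum than $S$. This is a contradiction.
\end{proof}

\subsection{Starting a drawing}

In the next lemma the $k$ support orders may be unrelated.

\begin{lemma}\label{lem:core}
Suppose that each of $S_1,\dots,S_k\subseteq U$ $2^{k-1}$-supports $U$. Then there is $p\colon U\to\R^k$ such that, for each $i$, every vertex of $U\setminus S_i$ has an $i$-neighbour.
\end{lemma}
\begin{proof}
We consider only arcs inside $U$, and define the coordinates $p_1,\dots,p_k$ in turn. Write
\[ d_i(vu)=p_i(u)-p_i(v),\qquad \ell_i(vu)=\max\{1,d_1(vu),\dots,d_{i-1}(vu)\}. \]
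Say that $i$ \emph{claims} an arc $e$ if $d_i(e)>\ell_i(e)$. We will choose $p_i$ so that
\begin{quote}
$(*)$\quad $i$ claims exactly $2^{k-i}$ arcs leaving each vertex of $U\setminus S_i$, and every other arc $e$ has $d_i(e)<\ell_i(e)$.
\end{quote}
This suffices. At a vertex $v\notin S_i$, the indices after $i$ claim at most $2^{k-i}-1$ arcs in total. So some arc $vu$ is claimed by $i$ and by no later index. On this arc $d_i>d_j$ for $j<i$. By induction on $j>i$, we also have $d_j<\ell_j=d_i$. Hence $u$ is an $i$-neighbour of $v$.

To achieve $(*)$, put $m=2^{k-i}$ and $\ell=\ell_i$. We run a variant of Dijkstra's algorithm. First process the vertices of $S_i$, giving each the value $h=0$. For an unprocessed vertex $v$ with at least $m$ processed out-neighbours, let $\lambda(v)$ be the $m$-th largest of the numbers $h(u)-\ell(vu)$ over these out-neighbours $u$. Such a vertex exists as long as any vertex is unprocessed, since $S_i$ $m$-supports $U$. Process one with $\lambda(v)$ largest, and set $h(v)=\lambda(v)$.

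A newly processed vertex $w$ contributes only numbers smaller than $h(w)$. So the values of $h$ are non-increasing in processing order, and an out-neighbour $u$ processed after $v$ has $h(u)-\ell(vu)<h(v)$. Consequently, for $v\notin S_i$, the value $h(v)$ is the $m$-th largest of $h(u)-\ell(vu)$ over \emph{all} out-neighbours $u$. For $v\in S_i$, every arc $vu$ has $h(u)-h(v)\le0<\ell(vu)$.

It remains to break ties. Call $vu$ \emph{tight} if $h(u)-h(v)=\ell(vu)$. In that case $u$ was processed before $v$. For $v\notin S_i$, let $c(v)$ count the arcs $vu$ with $h(u)-h(v)>\ell(vu)$. Then $c(v)<m$, and at least $m-c(v)$ arcs leaving $v$ are tight. Choose distinct reals $g(v)$ in processing order, so that each $v\notin S_i$ has $g(u)>g(v)$ for exactly $m-c(v)$ tight arcs $vu$. Then $p_i=h+\varepsilon g$ satisfies $(*)$ for small $\varepsilon>0$.
\end{proof}

We also need an ordering lemma in the spirit of $st$-numberings.

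\begin{lemma}\label{lem:order}
Let $A,C$ be disjoint, and suppose that $C$ $(k+1)$-supports $C\cup A$. Let $z\in A$ be reachable inside $A$ from every vertex of $A$. Then $A$ has an order ending in $z$ in which every vertex has at least $k$ out-neighbours in $C$ or earlier, and every vertex other than $z$ has a later out-neighbour.
\end{lemma}
\begin{proof}
We use induction on $|A|$, the case $A=\{z\}$ being clear. Call $v\in A\setminus\{z\}$ ready if it has at least $k$ out-neighbours in $C$. The first vertex of $A\setminus\{z\}$ in the support order is ready. Let $B(v)$ be the set of vertices of $A\setminus\{v\}$ that cannot reach $z$ inside $A\setminus\{v\}$. Choose a ready $v$ with $|B(v)|$ smallest.

Suppose that $B(v)\ne\emptyset$, and let $w$ be its first vertex in the support order. The out-neighbours of $w$ in $A$ lie in $B(v)\cup\{v\}$, so $w$ is ready. Every vertex of $A\setminus B(v)$, including $v$, has a path to $z$ in $A$ that avoids $B(v)$. Hence $B(w)\subseteq B(v)\setminus\{w\}$, a contradiction.

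So $B(v)=\emptyset$. Put $v$ first, and apply induction to $C\cup\{v\}$ and $A\setminus\{v\}$.
\end{proof}

From now on $M=2k^2$, and $s$ is one of
\[ s_1=(M+1)2^k,\qquad s_2=\lceil100M(k+\ln^2n)\rceil. \]

\begin{lemma}\label{lem:seed}
Let $Y\subseteq V$ be $s$-robust, and suppose that each of $W_1,\dots,W_M\subseteq Y$ meets every $s$-closed set in $Y$. Then there are disjoint sets $Q_1,\dots,Q_M\subseteq Y$ and vertices $x_i\in Q_i\cap W_i$ such that:
\begin{enumerate}
\item[(a)] every vertex of $Q_i$ reaches $x_i$ inside $Q_i$;
\item[(b)] each $Q_i$ $k$-supports $Y$;
\item[(c)] any $k$ of $x_1,\dots,x_M$ are the sinks of a drawing of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof for $s=s_1$]
Put $a=2^k$, and consider only arcs inside $Y$.

\paragraph{Growing the sets.} We maintain a nonempty set $U$ and sets $Q_i$, all pairwise disjoint. The other vertices of $Y$ are \emph{discarded}. Initially $U=Y$ and every $Q_i$ is empty. The invariant is that each vertex of $U$ has fewer than $a$ out-neighbours in each $Q_i$, and no discarded out-neighbour. Thus $U$ is $Ma$-closed in $Y$, so it meets every $W_i$. By Lemma~\ref{lem:basic}(a), each vertex of $U$ has more than $a$ out-neighbours in $U$.

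We apply the following steps, for any $i$, as long as one is possible.
\begin{itemize}
\item \emph{Restart.} If there is no arc from $U$ to $Q_i$, discard $Q_i$. Choose $z\in U\cap W_i$, remove it from $U$, and set $x_i=z$ and $Q_i=\{z\}$.
\item \emph{Grow.} Suppose that $z\in U$ has an out-neighbour in $Q_i$, and that its $a$-cascade $A$ in $U$ relative to $Q_i$ is not all of $U$. Move $A$ from $U$ to $Q_i$.
\end{itemize}
Both steps keep the invariant and shrink $U$. Call the set removed from $U$ in one step a \emph{block}, and call $z$ its \emph{head}. By the invariant, each vertex added to a cascade has an out-neighbour already in that cascade. So every vertex of a block reaches the head inside the block, and (a) follows.

\paragraph{Blocks are supported.} Let $A$ be a block, and let $U'$ be the set $U$ just after $A$ is removed. We claim that
\begin{equation}\label{eq:block}
U'\text{ $(k+1)$-supports }U'\cup A.
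\end{equation}
Otherwise some $A'\subseteq A$ is $(k+1)$-closed in $U'\cup A$. By the invariant before the step, each vertex of $A'$ has fewer than $Ma+k\le s$ out-neighbours in $Y\setminus A'$. Then $A'$ and $U'$ are disjoint $s$-closed sets in $Y$, contradicting robustness.

\paragraph{The final set.} Now let $U$ be the final set, and fix $i$. No step is possible, so the cascade of some $z$ relative to $Q_i$ is all of $U$. Take the order of this cascade and move $z$ to the end. Every other vertex loses at most one earlier out-neighbour, and $z$ has more than $a$ of them. Therefore
\begin{equation}\label{eq:final}
Q_i\text{ $(a-1)$-supports }Q_i\cup U.
\end{equation}
Adding the blocks in reverse order of removal and using \eqref{eq:block}, we get (b).

\paragraph{The drawing.} Renumber so that the chosen vertices are $x_1,\dots,x_k$. For $i\le k$, let $S_i$ be the set of vertices of $U$ with an out-neighbour in $Q_i$. By \eqref{eq:final}, $S_i$ $(a-1)$-supports $U$, and $a-1\ge2^{k-1}$. Place $U$ by Lemma~\ref{lem:core}.

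Next add the blocks in reverse order of removal, using \eqref{eq:block} and Lemma~\ref{lem:insert}. If a block lies in $Q_i$ with $i\le k$, order it by Lemma~\ref{lem:order} with its head last, and insert each of its vertices in direction $i$. Insert the vertices of any other block plainly, in a support order.

Fix $i\le k$. Every vertex outside $S_i\cup Q_i$ gets an $i$-neighbour when it is placed. Every vertex of $S_i\cup Q_i$ other than $x_i$ has an out-neighbour in $Q_i$ that is placed after it. For a head this holds because it has an out-neighbour in a block of $Q_i$ removed earlier. That out-neighbour is inserted in direction $i$, so it becomes an $i$-neighbour. This proves (c).
\end{proof}

\begin{proof}[Proof for $s=s_2$]
By Lemma~\ref{lem:basic}(a) we have $n>s$, so $L=\lceil\log_2n\rceil\le2\ln n$. Give each vertex of $Y$ an independent uniform label in $[M]\times[L]$. Let $Q_i^j$ consist of the vertices with labels $(i,1),\dots,(i,j)$, and let $Q_i=Q_i^L$.

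Fix $i$. For $0\le j\le L$, let $H_j$ be the digraph on $Y$ formed by the arcs that end in $Q_i^j$. Let $N_j$ be its number of sink components, that is, strong components with no leaving arc.

Condition on $Q_i^1,\dots,Q_i^j$, where $j<L$. Partition $Y$ into $N_j$ parts by assigning each vertex to a sink component that it reaches in $H_j$. By robustness, at most one part contains an $s$-closed set. For every other part $P$, fix an order showing that $Y\setminus P$ $s$-supports $Y$. A given vertex of $P$ has no out-neighbour in $Q_i^{j+1}$ that is earlier or outside $P$ with probability at most
\[ \Bigl(1-\frac1{ML}\Bigr)^s\le n^{-50}. \]
Suppose that this happens for no vertex. Then every old sink component, with at most one exception, reaches another part in $H_{j+1}$, and hence another old sink component. So every sink component of $H_{j+1}$ contains an old one, and all but at most one contain two. This gives $N_{j+1}\le\lceil N_j/2\rceil$, and finally $N_L=1$.

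We require two more properties for each $i$. First, every vertex of $Y$ has at least $k$ out-neighbours in $Q_i$. The expected number is at least $100(k+\ln^2n)$, so by the Chernoff bound a given vertex fails with probability at most $n^{-12}$. Second, in a fixed order showing that $W_i$ $s$-supports $Y$, every vertex outside $W_i$ has an out-neighbour in $Q_i$ that is earlier or in $W_i$. A given vertex fails with probability at most $(1-1/M)^s\le n^{-12}$. There are at most $M(L+2)n\le n^3$ failure events in all, so some labelling avoids them.

The first property gives (b). It also shows that the unique sink component of $H_L$ has more than one vertex, and so lies in $Q_i$. By the second property this component contains a vertex $x_i\in W_i$, which gives (a).

For (c), renumber so that the chosen vertices are $x_1,\dots,x_k$. For $v\in Q_i$ with $i\le k$, let $p(v)=(n-\mathrm{dist}(v,x_i))e_i$, where distance is measured inside $Q_i$ and $e_i$ is the $i$-th unit vector. Put $p(v)=0$ elsewhere. If $v\notin Q_i$, any out-neighbour in $Q_i$ is an $i$-neighbour. If $v\in Q_i\setminus\{x_i\}$, the next vertex on a shortest path to $x_i$ is one.
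\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:poly}}

Put $r=(2M+1)s$. For $k\ge2$ we have
\[ (2M+1)s_1\le10k^42^k,\qquad(2M+1)s_2\le1000k^4(k+\ln^2n). \]
So it suffices to treat a rooted $k$-connected digraph in which $V$ is $r$-robust. We first construct the orders described in the overview.

\begin{lemma}\label{lem:orders}
There are sets $L_1,\dots,L_M\subseteq V\cup R$ and linear orders $<_1,\dots,<_M$ of $V\cup R$ with the following properties. Each vertex lies in at most $2k+1$ of the sets. If $|S|<k$ and $S\cap L_i=\emptyset$, then every vertex of $V\setminus S$ has a $<_i$-decreasing path to $R$ in $D'-S$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:seed} with $Y=W_1=\dots=W_M=V$ to get $Q_i$ and $x_i$. Add to $D'$ a source with an arc of capacity $1$ to each $x_i$. Give every vertex of $D'$ capacity $2k$, and every arc of $D'$ infinite capacity.

A cut with at least $k$ vertices has capacity at least $M$. A finite cut whose vertex set $S$ is smaller must contain the source arc of every $x_i\notin S$, so its capacity is at least $2k|S|+M-|S|\ge M$. Hence there are paths $P_i$ from $x_i$ to $R$, for $i\in[M]$, that use each vertex at most $2k$ times in total. Let $L_i=Q_i\cup V(P_i)$.

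The order $<_i$ begins with $R$. Next come the vertices of $L_i\cap V$, by increasing distance to $R$ inside $L_i$. The remaining vertices follow, in an order showing that $Q_i$ $k$-supports $V$. A vertex of $L_i\cap V$ has an earlier out-neighbour in $L_i$, and every other vertex of $V$ has $k$ earlier out-neighbours. If $|S|<k$ and $S\cap L_i=\emptyset$, then in both cases some earlier out-neighbour is outside $S$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:poly}]
Fix the sets and orders of Lemma~\ref{lem:orders}.

\paragraph{Choosing the closed set.} We maintain a partition of $V$ into $Y\ne\emptyset$ and $O_1,\dots,O_M$, starting with $Y=V$. A step for index $i$ takes the $<_i$-first vertex $z$ of $Y$ and its $2s$-cascade in $Y$ relative to $O_i$. If this cascade is not all of $Y$, we move it from $Y$ to $O_i$. We stop when no index allows a move.

Each vertex of $Y$ always has fewer than $2s$ out-neighbours in each $O_i$. So the final $Y$ is $2Ms$-closed in $V$. By Lemma~\ref{lem:basic}, it is $s$-robust and $2k$-supports $V$. We also have the following.
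\begin{quote}
$(**)$\quad If $|S|<k$ and $S\cap L_i=\emptyset$, then every vertex of $O_i\setminus S$ has a path to $R$ avoiding $S\cup Y$.
\end{quote}
We prove this by induction on the order in which vertices enter $O_i$. For the first vertex $z$ of a cascade, take a $<_i$-decreasing path avoiding $S$. Its other vertices had left $Y$ before $z$ did. Any other vertex of a cascade has $2s\ge k$ out-neighbours that entered $O_i$ before it, and one of these is outside $S$.

\paragraph{Placing the sinks.} Let $W_i$ be the set of vertices of $Y$ with at least $k$ out-neighbours in $O_i$. We claim that $W_i$ meets every $s$-closed set $U$ in $Y$.

Since the process stopped, the cascade for index $i$ is all of $Y$. Let $z$ be its first vertex. By Lemma~\ref{lem:basic}(a) we have $|U|\ge2$, so $U\setminus\{z\}$ has a first vertex $v$ in the cascade order. This vertex has at least $2s$ out-neighbours in $O_i\cup(Y\setminus U)\cup\{z\}$, and at most $s$ of them are outside $O_i$. Thus $v\in W_i$.

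Lemma~\ref{lem:seed} now gives distinct vertices $y_i\in W_i$, for $i\in[M]$, any $k$ of which are the sinks of a drawing of $Y$.

\paragraph{Linking the sinks to the root.} Obtain $H$ from $D'$ by deleting $Y\setminus\{y_1,\dots,y_M\}$ and all arcs entering $y_1,\dots,y_M$. Let $S$ be a set of fewer than $k$ vertices of $H$. The number of indices $i$ for which $S$ meets $L_i\cup\{y_i\}$ is at most
\[ (2k+2)(k-1)<M. \]
Take any other index $i$. Then $y_i$ has an out-neighbour in $O_i\setminus S$, and by $(**)$ it reaches $R$ in $H-S$.

By Menger's theorem, $H$ has $k$ disjoint paths from $\{y_1,\dots,y_M\}$ to $R$. They meet $Y$ only in their first vertices. Draw $Y$ with these $k$ vertices as sinks, and apply Lemma~\ref{lem:extend}.
\end{proof}

\appendix
\section{Missing Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:insert}}
\begin{proof}
Take $k$ out-neighbours of $v$ in $C$, and number them $u_1,\dots,u_k$ so as to maximize $\sum_jp_j(u_j)$. By linear programming duality for the assignment problem, there are reals $\alpha_1,\dots,\alpha_k$ and a point $q\in\R^k$ such that
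\[ p_i(u_j)\le\alpha_j+q_i\quad\text{for all }i,j, \]
with equality when $i=j$. So the $j$-th coordinate of $p(u_j)-q$ is a largest one.

Add $\varepsilon e_j$ to $p(u_j)$ for each $j$. The cones are open, so for small $\varepsilon>0$ all existing neighbour relations survive. With $p(v)=q$, each $u_j$ is now a $j$-neighbour of $v$. This is the plain insertion.

For insertion in direction $i$, increase $p_i(v)$ afterwards. Each $u_j$ with $j\ne i$ remains a $j$-neighbour of $v$. Once $p_i(v)$ is large enough, $p(v)-p(w)\in\Gamma_i$ for all $w\in C$.
\end{proof}

\end{document}
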